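\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Pr}{\operatorname{\sf P}}

\title{Splicers via Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goyal, Rademacher and Vempala proved that two random spanning trees of a
bounded-degree graph on $n$ vertices together preserve all cuts up to a
factor $O(\log n)$. We give a self-contained proof of their theorem that
consists of one edge exchange and one union bound. It uses no random
walks, negative correlation or concentration inequalities, and it applies
to any number of trees under a weaker hypothesis than theirs. A second
short count reproves their result that two random spanning trees of the
complete graph form a vertex expander.
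\end{abstract}

\section{Introduction}

This note gives an elementary explanation of why a few random spanning
trees retain the expansion of a graph.

The question comes from routing. A spanning tree is cheap to store and to
route on, but it may cross a large cut of the network in a single edge.
Goyal, Rademacher and Vempala \cite{GRV} proposed using the union of $k$
spanning trees, which they call a \emph{$k$-splicer}. Their main theorem
says that if the degrees are bounded and the trees are uniform and
independent, then already for $k=2$ no cut shrinks by more than a
logarithmic factor.

Their proof bounds the probability that a random tree has \emph{few} edges
in a given cut. This calls for a tail inequality for dependent random
variables. We instead take a union bound over the exact set of cut edges
that the splicer contains. It then remains to bound the probability that a
random tree has \emph{no} edge in a given set. That is a question about
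deleting edges, and since deletion never raises a degree, it can be
answered one edge at a time.

\subsection{Our results}

Write $U^k_G$ for the union of $k$ independent uniform spanning trees of
$G$, and $\delta_H(A)$ for the set of edges of a graph $H$ with exactly one
end in $A$.

\begin{theorem}\label{thm:bounded}
Let $G=(V,E)$ be a connected graph with $n$ vertices and maximum degree
$d$. Let $\alpha>0$ be a constant with $\alpha(k-1)\ge 3d$. Then with
probability $1-o(1)$,
\begin{equation}\label{eq:goal}
|\delta_{U^k_G}(A)|\ \ge\ \frac{|\delta_G(A)|}{\alpha\ln n}
\qquad\text{for all } A\subseteq V .
\end{equation}
More precisely, the probability is at least $1-n^{-1/2}$ as soon as
$\alpha\ln n\ge 6$.
\end{theorem}

Theorem 1.1 of \cite{GRV} draws this conclusion for $d$-regular graphs
with $\alpha(k-1)\ge 9d^2$, so it is a special case. The whole proof of
Theorem~\ref{thm:bounded} is Lemma~\ref{lem:avoid} together with
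Section~\ref{sec:bounded}.

For the complete graph $K_n$, an independent count gives Theorem 1.3 of
\cite{GRV} with an explicit constant.

\begin{theorem}\label{thm:complete}
With probability $1-o(1)$, the vertex expansion of $U^2_{K_n}$ is at least
$1/10$.
\end{theorem}

The results of \cite{GRV} on $G_{n,p}$ are deduced there from the
complete-graph case by a coupling. We do not repeat that deduction, nor
their lower-bound construction.

\subsection{Related work}

The proof of the bounded-degree theorem in \cite{GRV} has four
ingredients. The random walk algorithm of Aldous \cite{Aldous} and Broder
\cite{Broder} shows that each edge lies in the tree with probability at
least $1/d$. The edges of the tree are negatively correlated, by work of
Feder and Mihail \cite{FM}. Chernoff's bound extends to such variables
\cite{DR}. Finally, a cut is determined by its intersection with the first
tree. We keep this last idea, which is due to \cite{GRV}, and dispense with
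the other three. For $K_n$, they treat small sets by analyzing the random
walk and large sets by negative correlation; here one estimate covers all
sizes. (Theorem numbers and comparisons refer to the arXiv text of
\cite{GRV}. A journal version, with Frieze, is \cite{FGRV}.)

Dolev and Khankin \cite{DK} follow the same four steps for weighted graphs.
They state their hypothesis as $\alpha(k-1)>8/p$, with $p$ an average edge
inclusion probability, so a linear dependence on $d$ is also available by
that route. Fung and Harvey \cite{FH} show that
$O(\varepsilon^{-2}\log^2 n)$ reweighted random trees of an arbitrary graph
preserve cuts within $1\pm\varepsilon$, and Kyng and Song \cite{KS} prove
the spectral analogue. Both rely on negative dependence, and neither gives
\eqref{eq:goal} with a constant number of trees.

The tools we use are old, and our contribution is the observation that they
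suffice. The inequality in Lemma~\ref{lem:avoid} also follows from the
first two ingredients above. The exchange that proves it is essentially a
step of the Markov chain on rooted trees in \cite{Aldous,Broder}.
Conditioning a uniform tree on one edge at a time is a standard device; see
\cite{HNT}, or \cite{Gold}, where it is combined with the $1/d$ bound.
Counting trees by their parent maps, as in Lemma~\ref{lem:parents}, appears
for instance in \cite{Alon,MP}. Our union bound resembles the sample
compression argument of Littlestone and Warmuth \cite{LW}.

\section{Preliminaries}

Graphs are finite and simple, and we identify a spanning subgraph with its
edge set. The number of spanning trees of $H$ is $\tau(H)$, which is $0$ if
$H$ is disconnected. For a vertex set $A$, let $\Gamma'(A)$ be the set of
vertices outside $A$ that have a neighbor in $A$. The \emph{vertex
expansion} of an $n$-vertex graph is the minimum of $|\Gamma'(A)|/|A|$ over
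$1\le|A|\le n/2$.

The proof of Theorem~\ref{thm:bounded} quotes no outside result. The proof
of Theorem~\ref{thm:complete} quotes only Cayley's formula,
$\tau(K_n)=n^{n-2}$.

\section{Uniform random spanning trees}

Each theorem needs one bound on the probability that a tree misses a
prescribed set of edges.

\begin{lemma}\label{lem:avoid}
Let $T$ be a uniform spanning tree of a connected graph $G$ of maximum
degree $d\ge1$. For every set $F$ of edges of $G$,
\[
\Pr[T\cap F=\emptyset]\ \le\ (1-1/d)^{|F|}\ \le\ e^{-|F|/d}.
\]
\end{lemma}

\begin{proof}
Let $H$ be any spanning subgraph of $G$, and let $uv$ be an edge of $H$.
Given a spanning tree of $H$ that omits $uv$, add $uv$ and remove the first
edge of the tree path from $u$ to $v$. The result is a spanning tree of $H$
that contains $uv$. Each such tree arises at most $d-1$ times, because the
removed edge is one of the other edges at $u$. Hence
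\[
\tau(H-uv)\le(d-1)\bigl(\tau(H)-\tau(H-uv)\bigr),
\qquad\text{that is,}\qquad
\tau(H-uv)\le(1-1/d)\,\tau(H).
\]
Deleting the edges of $F$ one by one gives
$\tau(G-F)\le(1-1/d)^{|F|}\,\tau(G)$.
\end{proof}

\begin{lemma}\label{lem:parents}
Let $T$ be a uniform spanning tree of $K_n$, and let $A,W,B$ be a partition
of the vertices into parts of sizes $a,w,b\ge1$. Then
\[
\Pr[T\text{ has no edge between $A$ and $B$}]\ \le\
n\Bigl(\frac{a+w}{n}\Bigr)^{a}\Bigl(\frac{b+w}{n}\Bigr)^{b}.
\]
\end{lemma}

\begin{proof}
Fix a root in $W$. A tree is determined by the parents of the other
vertices. If it has no edge between $A$ and $B$, then vertices of $A$ have
parents in $A\cup W$, and vertices of $B$ have parents in $B\cup W$. So
there are at most $(a+w)^a(b+w)^b\,n^{w-1}$ such trees. Divide by
$n^{n-2}$.
\end{proof}

\section{Expansion when the base graph is complete}

\begin{proof}[Proof (of Theorem~\ref{thm:complete}).]
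Suppose that $1\le|A|\le n/2$ and that $W=\Gamma'(A)$, taken in the
splicer, has fewer than $|A|/10$ elements. Let $B$ be the set of remaining
vertices, and let $a,w,b$ be the three sizes. Neither tree has an edge
between $A$ and $B$. The splicer is connected, so $w\ge1$ and therefore
$a\ge11$. Also $b\ge a-w\ge w$.

Let $P_{a,w}$ be the probability that this happens with given sizes $a$ and
$w$. Expanding $(\frac an+\frac wn+\frac bn)^n=1$ shows that there are at
most $(n/a)^a(n/w)^w(n/b)^b$ partitions with these sizes. Applying
Lemma~\ref{lem:parents} to both trees gives
\[
P_{a,w}\ \le\ n^2\Bigl(\frac{(a+w)^2}{an}\Bigr)^{a}
\Bigl(\frac nw\Bigr)^{w}\Bigl(\frac{(b+w)^2}{bn}\Bigr)^{b}.
\]
The last factor is at most $1$, since
$bn-(b+w)^2=ab-w(b+w)\ge b(a-2w)\ge0$. Put $\rho=w/a$. The function
$(1+\rho)^2\rho^{-\rho}$ increases on $(0,0.1]$, and its value at $0.1$ is
less than $1.6$. Thus
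\[
P_{a,w}\ \le\ n^2\Bigl[(1+\rho)^2\rho^{-\rho}(a/n)^{1-\rho}\Bigr]^a
\ \le\ n^2\Bigl[1.6\,(a/n)^{0.9}\Bigr]^a .
\]
If $11\le a\le\sqrt n$ and $n$ is large, this is at most
$n^2(1.6\,n^{-0.45})^{11}=O(n^{-2.95})$. If $\sqrt n<a\le n/2$, it is at
most $n^2\,0.9^{\sqrt n}$, because $1.6\cdot2^{-0.9}<0.9$. The sum over the
at most $n^2$ pairs $(a,w)$ is therefore $o(1)$.
\end{proof}

\section{Expansion when the base graph has bounded degree}
\label{sec:bounded}

\begin{proof}[Proof (of Theorem~\ref{thm:bounded}).]
Write $U=T_1\cup\dots\cup T_k$ and $L=\alpha\ln n$. Condition on $T_1$, and
fix a vertex $r$. For $S\subseteq E$, let $A_S$ be the set of vertices
whose path to $r$ in $T_1$ contains an odd number of edges of $S$, and put
\[
F_S=\delta_G(A_S)\setminus S .
\]
The sets $F_S$ do not depend on $T_2,\dots,T_k$.

Suppose that $A$ violates \eqref{eq:goal}. Passing to the complement if
necessary, assume $r\notin A$. Let $S=\delta_U(A)$. A path in $T_1$ changes
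sides of the cut exactly at the edges of $S$, so $A=A_S$. In particular
$S\ne\emptyset$, since $A\ne\emptyset$. Moreover, $F_S$ consists of the
edges of $\delta_G(A)$ that are not in $U$. Since $|\delta_G(A)|>L|S|$, we
conclude that
\begin{equation}\label{eq:witness}
|F_S|>(L-1)|S|\qquad\text{and}\qquad
T_2,\dots,T_k\text{ are all disjoint from }F_S .
\end{equation}

For a fixed $S$, Lemma~\ref{lem:avoid} and the independence of the trees
show that \eqref{eq:witness} has probability at most $x^{|S|}$, where
$x=e^{-(k-1)(L-1)/d}$. There are at most $|E|^s$ sets $S$ of size $s$, so
\begin{equation}\label{eq:union}
\Pr[\text{\eqref{eq:goal} fails}]\ \le\ \sum_{s\ge1}\bigl(|E|\,x\bigr)^s .
\end{equation}
If $L\ge6$, then $(k-1)(L-1)\ge\frac56\,\alpha(k-1)\ln n\ge\frac52\,d\ln n$,
so $x\le n^{-5/2}$. As $|E|\le n^2/2$, we get $|E|\,x\le\frac12n^{-1/2}$,
and the sum is at most $n^{-1/2}$.
\end{proof}

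\section{Discussion}

The derivation of \eqref{eq:union} is valid for all $k\ge2$ and $L\ge1$.
Since $|E|\le dn/2$, it shows that for any $0<\eta<1$, with probability at
least $1-\eta$, no cut shrinks by more than the factor
\[
L=1+\frac{d\,\ln(dn/\eta)}{k-1}.
\]
The logarithm is needed for constant $d$ and $k$, by Theorem 1.2 of
\cite{GRV}. A factor of order $d/k$ is needed in every $d$-regular graph,
because a $k$-splicer has a vertex of degree less than $2k$.

The proof uses no randomness in $T_1$. Theorem~\ref{thm:bounded} therefore
also holds when $k-1$ random trees are added to any fixed spanning tree,
such as a shortest path tree that a network already uses for routing.

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~Aldous.
The random walk construction of uniform spanning trees and uniform labelled
trees.
\emph{SIAM J. Discrete Math.} 3 (1990), 450--465.

\bibitem{Alon}
N.~Alon.
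The number of spanning trees in regular graphs.
\emph{Random Structures Algorithms} 1 (1990), 175--181.

\bibitem{Broder}
A.~Broder.
Generating random spanning trees.
In \emph{Proc. FOCS}, 1989.

\bibitem{DK}
S.~Dolev and D.~Khankin.
Random spanning trees for expanders, sparsifiers, and virtual network
security.
arXiv:1612.02569.

\bibitem{DR}
D.~Dubhashi and D.~Ranjan.
Balls and bins: a study in negative dependence.
\emph{Random Structures Algorithms} 13 (1998), 99--124.

\bibitem{FM}
T.~Feder and M.~Mihail.
Balanced matroids.
In \emph{Proc. STOC}, 1992.

\bibitem{FGRV}
A.~Frieze, N.~Goyal, L.~Rademacher and S.~Vempala.
Expanders via random spanning trees.
\emph{SIAM J. Comput.} 43 (2014).

\bibitem{FH}
W.~S. Fung and N.~J.~A. Harvey.
Graph sparsification by edge-connectivity and random spanning trees.
arXiv:1005.0265.

\bibitem{Gold}
M.~Gold.
Adversarial configurations for the ReCom transition function.
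arXiv:2606.01333.

\bibitem{GRV}
N.~Goyal, L.~Rademacher and S.~Vempala.
Expanders via random spanning trees.
In \emph{Proc. SODA}, 2009. arXiv:0807.1496.

\bibitem{HNT}
J.~Hladk\'y, A.~Nachmias and T.~Tran.
The local limit of the uniform spanning tree on dense graphs.
arXiv:1711.09788.

\bibitem{KS}
R.~Kyng and Z.~Song.
A matrix Chernoff bound for strongly Rayleigh distributions and spectral
sparsifiers from a few random spanning trees.
arXiv:1810.08345.

\bibitem{LW}
N.~Littlestone and M.~Warmuth.
Relating data compression and learnability.
Manuscript, 1986.

\bibitem{MP}
A.~M\'esz\'aros and Y.~Peled.
Product approximations for uniform spanning trees and determinantal
processes.
arXiv:2610.11554.

\end{thebibliography}

\end{document}
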